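\documentclass[10pt]{article}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}{Claim}[theo]
\newtheorem*{prob}{Open problem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newenvironment{claimproof}{\noindent\textit{Proof of the claim.}}{\hfill$\blacksquare$\medskip}

\title{A short proof of the quasi-polynomial bound\\ for the minimal excluded minors for a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robertson and Seymour proved in 1990 that every surface has finitely many minimal excluded minors. In 2025, Houdaigoui and Kawarabayashi bounded their order by $g^{O(\log^3 g)}$, where $g$ is the Euler genus. We give a short, self-contained proof of this bound, for orientable and nonorientable surfaces. It uses no tree decomposition, no bound on degrees or face sizes, and no logarithmic bound on nested cycles.

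The main step bounds the size of a subgraph drawn in a disk in terms of $g$ and the number of its attachments. We compare its plane drawing with an embedding of a one-edge minor by counting faces. We then count its edges using the nonplanarity of $K_{3,3}$.
\end{abstract}

\section{Introduction}

By the theorems of Kuratowski and Wagner, a graph is planar exactly when it has neither $K_5$ nor $K_{3,3}$ as a minor. For a general surface $S$, a \emph{(minimal) excluded minor} is a graph that cannot be drawn in $S$, although all its proper minors can. Robertson and Seymour \cite{GM8} proved in 1990 that each surface has finitely many, and shorter proofs followed \cite{Thomassen,Mohar}. Complete lists are known only for the sphere and the projective plane, so it is natural to ask how large an excluded minor can be. The first answer dates from 1993.

\begin{theo}[\cite{Seymour}]
An excluded minor for a surface of Euler genus $g$ has at most $2^{2^{(3g+9)^9}}$ vertices.
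\end{theo}

In 2025, Houdaigoui and Kawarabayashi replaced the double exponential by a quasi-polynomial.

\begin{theo}[\cite{HK1}]\label{main}
For every surface $S$ of Euler genus $g$, the excluded minors for $S$ have at most $g^{O(\log^3 g)}$ vertices.
\end{theo}

Their argument first bounds the number of nested or homotopic cycles by $O(\log g)$. An induction on fans and arches then bounds degrees and face sizes. Finally it controls the width, degree and height of a linked tree decomposition, and passes to a path decomposition. Their 2026 paper \cite{HK2} states the stronger bound $g^{2+o(1)}$. It refines the same nested cycles and fans, and adds recursive separator decompositions.

We give a much shorter proof of Theorem~\ref{main}. It uses no result of \cite{Seymour,HK1,HK2}, and it does not recover the bound of \cite{HK2}. Call a subgraph \emph{flat} if it can be drawn in a disk with its attachments to the rest of the graph on the boundary. Our main step is the following.

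\begin{theo}\label{flat}
In an excluded minor for a surface of Euler genus $g$, a flat subgraph with at most $k$ attachments has at most $F(k)=\exp(O(\log^2(k+g+2)))$ edges.
\end{theo}

Orientable surfaces need particular care. For even $g\geq2$, the projective $(g+2)\times(g+2)$ grid is minor-minimal of face-width $g+2$ \cite{Randby}. A projective graph of face-width $r\geq3$ has orientable genus $\lfloor r/2\rfloor$ \cite{FHRR}. Hence this grid is an excluded minor for the orientable surface of Euler genus $g$. On the other hand, the logarithmic bound of \cite{HK1}, whose proof adds twisted handles, excludes grids of side $O(\sqrt g\log g)$. That bound is therefore not available for orientable surfaces. All our modifications of embeddings respect the orientability of $S$.

Several ideas come from earlier work. Following the faces that change when an edge is deleted, and showing that their number grows exponentially, is the central idea of \cite{HK1}, which also contains a version of Lemma~\ref{small}. Redrawing a planar part beside a well-behaved cycle goes back to \cite{Seymour,Thomassen,Mohar}. Lemma~\ref{leaves} is a weak variant of a theorem of Kleitman and West \cite{KW}. Lemma~\ref{centers} imitates the proof of the sunflower lemma \cite{ER}. The count of edges uses weighted Voronoi cells, a familiar tool for planar graphs \cite{Cabello}.

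\section{Overview of the proof and the paper}

Let $G$ be an excluded minor for $S$, and let $B$ be a flat subgraph of $G$.

\begin{itemize}
\item \textbf{We first describe the faces of $B$ that are lost in an embedding of $G-e$ or $G/e$ (Section~\ref{sec:tools}).}
In a best possible embedding they form a network of polynomial size. Counting faces shows that, where the network branches, three paths lead to the boundary of $B$ and move apart at linear speed.

\item \textbf{We then count the edges of $B$ (Subsection~\ref{sec:flat}).}
A planar graph has few points from which three such paths start. Away from these points, both deleting and contracting $e$ must shorten a distance between two of them. Few edges can do so.

\item \textbf{We finally cut $G$ into flat subgraphs (Subsections~\ref{sec:tubes} and~\ref{sec:end}).}
The only obstacle is a long cylinder, and such a cylinder would contain a redundant edge.
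\end{itemize}

Sections~\ref{sec:defs} and~\ref{sec:prelim} fix the terminology and collect elementary facts. Section~\ref{sec:conclusion} states an open problem.

\section{Definitions and Notations}\label{sec:defs}

\subsubsection*{Basics}
We fix a closed connected surface $S$ of Euler genus $g$ and an excluded minor $G$ for $S$. The graph $G$ is simple, but we keep the parallel edges created by a contraction. Implicit constants are absolute, and in asymptotic bounds $g$ stands for $g+2$. An \emph{attachment} of a subgraph is one of its vertices that is incident with an edge outside it. A \emph{bridge} of a cycle $C$ is a chord, or a component of the graph minus $C$ together with its edges to $C$.

In a graph with a set of \emph{terminals}, a \emph{tripod} consists of three paths, its \emph{legs}, from a nonterminal \emph{center} to terminals, disjoint except at the center. The \emph{position} of a point on a leg is its distance from the center along that leg.

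\subsubsection*{Bands}
A \emph{digon} is a disk whose boundary is divided into two arcs, its \emph{sides}. Their common ends are its \emph{tips}, which may coincide when the digon lies in a surface. The sides of a cylinder are its boundary curves. A \emph{band} is a digon or a cylinder. A curve in a band is \emph{separating} if it joins the tips or goes around the cylinder.

\subsubsection*{Radial graph}
Suppose a graph is drawn so that its faces are disks. The \emph{nodes} of its \emph{radial graph} are its vertices and faces. Each corner of a face gives a radial edge from the face to the vertex. Every edge of the graph lies in a radial \emph{quadrangle}, whose two \emph{diagonals} are the pair of ends and the pair of faces of that edge. A curve between two nodes with $r$ interior points on the graph can be pushed onto a radial walk with at most $r$ interior nodes that are vertices.

\subsubsection*{Embeddings}
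A \emph{corner} of a walk is a pair of consecutive edges. Given a family of closed walks, the \emph{link} of a vertex $v$ is the multigraph on the edges at $v$ formed by the corners at $v$. An \emph{embedding} is a family in which every link is a spanning cycle. Gluing a disk to each walk gives a surface, possibly disconnected, whose Euler genus is the sum over its components.

The embedding is \emph{admissible} if this surface has Euler genus at most $g$, is orientable when $S$ is, and is nonorientable when $S$ is nonorientable and the genus equals $g$. Every drawing in $S$ induces an admissible embedding. Every graph drawn in the surface of an admissible embedding can be drawn in $S$.

A \emph{partial embedding} is a family in which every link is a spanning cycle or a union of disjoint paths. If $S$ is orientable, we also require that the walks can be directed so that no edge is used twice in the same direction.

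\section{Preliminary results}\label{sec:prelim}

\subsection{Basic results on graphs and surfaces}

The first two propositions are standard. See \cite{GM6} for (a), \cite[Chapter~4]{MT} for (b) and (c), and \cite{Eppstein} for (d).

\begin{prop}\label{topo}\leavevmode
\begin{enumerate}
\item[(a)] For a graph drawn in a band, the maximum number of disjoint paths joining the sides and avoiding the tips equals the minimum number of points of the graph, other than tips, on a separating curve. If every curve joining the sides of a cylinder has at least $n$ interior points on the graph, then the interior of the cylinder contains $n$ disjoint separating cycles.
\item[(b)] A connected graph in a surface lies in a disk if all its cycles are contractible.
\item[(c)] There is a constant $c$ with the following property. Take $c(h+1)$ noncontractible simple closed curves in a surface of Euler genus $h$ that are pairwise disjoint, or pairwise meet exactly in one common point. Then two of them are the sides of a band containing a third.
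\item[(d)] If a graph of diameter $D$ is cellularly embedded in a surface of Euler genus $h\geq1$, then cutting along some subgraph with at most $h(2D+1)$ edges turns the surface into a disk.
\end{enumerate}
\end{prop}

\begin{prop}[Minimum cost flow duality \cite{FF}]\label{flow}
Let $y$ be the center of a tripod, and give the other vertices nonnegative integer weights $w$. There are nonnegative integer weights $z$ on these vertices such that the minimum $w$-weight of a tripod with center $y$ is $3\delta-\sum_u z(u)$, where $\delta$ is the minimum $(w+z)$-weight of a path from $y$ to a terminal.
\end{prop}

\begin{lem}\label{leaves}
A connected simple graph with $s$ vertices of degree at least $3$ has a spanning tree with at least $s/7$ leaves.
\end{lem}

\begin{proof}
Take a maximal family of disjoint copies of $K_{1,3}$, say $a$ of them. Every other vertex of degree at least $3$ has a neighbor in one of them; attach it by one edge. Extend this forest to a spanning tree. The tree has at least $\sum_v\max\{0,\deg v-2\}$ leaves. This sum is at least $a$, and summing over the $4a$ chosen vertices shows that it is at least $s-6a$.
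\end{proof}

\begin{lem}\label{extend}
Every partial embedding extends to an embedding, which is orientable if $S$ is.
\end{lem}

\begin{proof}
Complete each link to a spanning cycle. In the orientable case, direct each corner from its incoming to its outgoing edge, and complete each link to a directed cycle. Every edge lies in equally many added corners at its two ends, so these corners chain into closed walks.
\end{proof}

\subsection{Basic results on an excluded minor}

\begin{lem}\label{small}
A flat subgraph of $G$ with at most two attachments has at most one edge. The minimum degree of $G$ is at least $3$.
\end{lem}

\begin{proof}
Suppose such a subgraph has two or more edges. If it contains a path between two attachments, replace it by a single edge, draw this minor in $S$, and redraw the subgraph along that edge. Otherwise delete its edges, and redraw each of its components in a small disk touching its attachment, if it has one. Either way we draw $G$ in $S$. This also excludes vertices of degree $2$, and a vertex of smaller degree could be deleted and put back.
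\end{proof}

\begin{lem}[Splicing]\label{splice}
Let a subdivision of $G$ be the union of edge-disjoint graphs $A$ and $H$. Suppose $H$ is drawn in a band with sides $\lambda$ and $\mu$, with $A\cap H$ on the sides. A vertex may occur several times on $\mu$. Let $\mathcal P$ be a set of disjoint curves in the band, avoiding the tips, that join all the vertices on $\mu$ other than tips to $\lambda$. Then $A\cup\lambda\cup\mathcal P$ has no drawing in $S$ in which, away from the tips, $\lambda$ is two-sided and is approached by $A$ and by $\mathcal P$ from opposite sides.
\end{lem}

\begin{proof}
Cut $S$ open along $\lambda$ and insert a copy of the band containing $H$. The surface is still $S$. Glue the side $\lambda$ to the side where $A$ arrives. Glue $\mu$ to the other side so that each vertex meets the end of its own curve. This is possible because disjoint curves meet the two sides of a band in the same order. Contracting the curves gives a drawing of $G$.
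\end{proof}

\section{Structural tools for the main proof}\label{sec:tools}

Let $B$ be a flat subgraph with $k\geq3$ attachments. Draw it in a disk $\Delta$ so that it meets $\partial\Delta$ exactly in its attachments. Its \emph{faces} are the components of $\Delta\setminus(B\cup\partial\Delta)$. A face is \emph{outer} if its boundary contains an arc of $\partial\Delta$, and \emph{inner} otherwise. Let $R$ be the radial graph, with distance $d$. Its \emph{terminals} are the attachments and the outer faces, so there are at most $2k$ of them.

By Lemma~\ref{small}, $B\cup\partial\Delta$ is $2$-connected and every $4$-cycle of $R$ bounds a quadrangle. Hence faces are bounded by cycles, two faces meet in at most a vertex or an edge, and two vertices lie on at most two common faces.

Fix an edge $e$ of $B$ and a diagonal $\{x_1,x_2\}$ of its quadrangle that contains no terminal. Delete $e$ if $x_1,x_2$ are faces, and contract $e$ if they are vertices. This turns $G,B,R,d$ into $G',B',R',d'$ and merges $x_1,x_2$ into a node $x$. The graph $B'\cup\partial\Delta$ is still $2$-connected, and two vertices lie on at most four common faces.

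\begin{defi}[Good and bad faces]
Choose an admissible embedding $\Pi$ of $G'$ that has as many inner faces of $B'$ as possible among its walks. These faces are \emph{good}. All other faces of $B'$, including the outer ones, are \emph{bad}. The remaining walks of $\Pi$ are \emph{new}. Let $K$ be the subgraph of $R'$ formed by the radial edges at bad faces.
\end{defi}

An edge of $B'$ is traversed by new walks as many times as it has bad sides.

\subsection{Bad faces and new walks}

An \emph{exchange} removes some walks from $\Pi$ and adds some bad inner faces, so that the result is a partial embedding. The links need checking only at vertices where an added face meets a retained new walk. Every other link is part of the link in $\Pi$ or of the link in the plane.

\begin{lem}\label{exchange}
An exchange removes at least as many walks as it adds.
\end{lem}

\begin{proof}
Otherwise Lemma~\ref{extend} gives an embedding with more walks and more good faces than $\Pi$. By Euler's formula it has smaller genus, so it is admissible.
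\end{proof}

\begin{lem}\label{noloop}
No new walk has a closed subwalk in $B'$.
\end{lem}

\begin{proof}
A shortest such subwalk is a cycle $C$. Say it leaves a vertex $v$ by the edge $a$ and returns by the edge $b$. Some face inside $C$ is bad. Otherwise, at every vertex of $C-v$, the faces inside $C$ and the new walk would already form the whole link, and $v$ would separate $C$ from $\partial\Delta$.

Delete everything strictly inside $C$. Let $I$ be the maximal interval of edges at $v$ that contains $b$ and is linked by corners of good faces outside $C$. If $a\in I$, then $I$ contains all remaining edges at $v$, and $C$ is now a facial walk. If $a\notin I$, split $v$ by moving $I$ to a new vertex $v'$. Join $v'$ to $v$ by an edge running back beside $C$, on the side of the new walk, and contract this edge. Again $C$ is now a facial walk.

In both cases the good faces outside $C$ survive. Redrawing the inside of $C$ in the disk it now bounds gives more good faces, a contradiction.
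\end{proof}

\begin{lem}\label{few}
There are at most $m=k^2(g+2)$ bad faces.
\end{lem}

\begin{proof}
Suppose two attachments $p,q$ lie on $n$ common walks of $\Pi$. Join them by an arc in each of the corresponding disks. By Euler's formula, at least $n-2g$ of the regions cut out by these arcs are digons, and each digon contains an edge. At most two have an end of $e$, or the contracted vertex, in their interior. By Lemma~\ref{small}, any other contains the edge $pq$. So $n\leq2g+3$.

By Lemma~\ref{noloop}, a new walk using an edge of $B'$ contains two attachments. Hence there are at most $\binom k2(2g+3)$ such walks. Removing them and adding all bad inner faces is an exchange, with all inner faces directed clockwise. Apply Lemma~\ref{exchange} and add the outer faces.
\end{proof}

\subsection{Rings and junctions}

Let $J$ be a connected set of nonterminal nodes of $K$. Let $N(J)$ be the set of its neighbors in $K-J$, and let $K_J$ consist of the edges of $K$ with an end in $J$.

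\begin{defi}[Ring]
Take the union of $K_J$ and the closed faces belonging to $J$. The \emph{ring} of $J$ is the closed curve that follows the outer boundary of this union closely from outside, and touches it at the nodes of $N(J)$ on that boundary.
\end{defi}

Since $J$ is connected, the ring visits each node of $N(J)$ at most once, so it is simple. It meets $K$ nowhere else, and no terminal is strictly inside it. It crosses edges of $B'$ only near vertices of $J$. A bad side of a crossed edge is a face of $N(J)$ that the ring enters or leaves at that crossing. So new walks cross the ring in the interior of an edge at most $2|N(J)|$ times.

\begin{lem}\label{ring}
If $N(J)$ contains at most two vertices, then at most $4|N(J)|+10$ new walks enter the open disk bounded by the ring.
\end{lem}

\begin{proof}
At most $2|N(J)|$ new walks cross the ring in an edge. By Lemma~\ref{noloop}, any other that enters has a \emph{strand}, meaning a subpath inside the ring that joins the two vertices $p,q$ on the ring. No admissible embedding keeps the good faces and has a walk made of two strands. Indeed, that walk would be an additional good face or would contradict Lemma~\ref{noloop} for that embedding.

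\emph{Suppose $S$ is nonorientable} and nine walks have strands. Fix local orientations at $p$ and $q$. For each walk, record whether the strand comes first or second in its corner at $p$, and likewise at $q$. Three walks have the same record. For any two of them, join the two strands to each other and the two remainders to each other. This reverses and twists an interval of edges at $p$ and one at $q$, so it gives an embedding of the same genus.

For the three pairs, the intervals can be chosen to partition the edges at $p$, and those at $q$. So each cycle changes sidedness in an even number of the three operations. If $\Pi$ has a one-sided cycle, it stays one-sided in some result. If it has none, the genus is less than $g$. One result is therefore admissible, a contradiction.

\emph{Suppose $S$ is orientable}, some walk $W_0$ has a strand directed from $q$ to $p$, and five other walks have strands from $p$ to $q$. Order these five by their corners around $p$, and also around $q$, each time starting from the corner of $W_0$. Any sequence of five numbers has a monotone subsequence of length three, so some $W_2$ lies between some $W_1$ and $W_3$ in both orders. Swap the parts from $p$ to $q$ of $W_0$ and $W_2$, and those of $W_1$ and $W_3$. At $p$ and at $q$, the rotation is multiplied by two interlaced transpositions and remains one cycle. The number of walks is unchanged, and one walk consists of two strands, a contradiction. So if strands occur in both directions, at most ten walks have one.

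Finally, suppose all strands run from $p$ to $q$. The edges leaving $p$ inside the ring are consecutive in the plane, and each is traversed once in each direction. A good corner between two of them accounts for one arrival and one departure. So on these edges, departures of new walks outnumber arrivals by at most two. Every such arrival comes from a crossing of the ring, so there are at most $2|N(J)|+2$ strands.
\end{proof}

\begin{defi}[Junction]
A bad inner face is \emph{plain} if it meets at most two other bad faces and is neither equal to nor incident with $x$. Every other bad face is a \emph{junction}.
\end{defi}

\begin{lem}\label{expansion}
If $N(J)$ contains at most two vertices, then $J$ contains $O(|N(J)|+1)$ junctions.
\end{lem}

\begin{proof}
Let $s$ be the number of junctions in $J$; we may assume $s>9$. Form a connected simple graph on the faces of $K_J$, joining two of them if they have a common neighbor in $K_J$. A junction of $J$ has degree at least $3$ unless it equals $x$, contains $x$, or contains a vertex of $N(J)$. Faces of $J$ at a common vertex are pairwise adjacent, so there are at most nine exceptions.

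Take the spanning tree of Lemma~\ref{leaves}. Let $L$ be the set of its leaves in $J$, omitting at most two so that every vertex of $N(J)$ lies on a face of $J\setminus L$. Then $|L|\geq(s-9)/7-|N(J)|-2$, and all faces of $K_J-L$ lie in one component $Q$ of $K_J-L$.

Remove the new walks that enter the ring, and add $L$. By Lemmas~\ref{exchange} and~\ref{ring}, it suffices to show that this is an exchange. At a vertex on the ring, the edges inside the ring form an interval and carry only plane corners. One corner of this interval is missing, by the choice of $L$. So the link has no cycle.

It remains to direct the walks when $S$ is orientable. Give the edges of $B'$ signs so that the edges of a good face are positive if $\Pi$ directs it clockwise, and negative otherwise. The plane corners at which the sign changes form a subgraph $\Gamma$ of $K$, with even degree at all nonterminal nodes. Let $\Gamma_L$ consist of its edges at faces of $L$. A node of odd degree in $\Gamma_L$ is a vertex of $N(J)$, or a vertex of $J$ with another edge in $\Gamma$. In both cases it lies in $Q$.

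Pair these nodes by paths in $Q$, and add the paths to $\Gamma_L$ modulo $2$. We obtain a subgraph of $K_J$ with all degrees even. Color its regions properly in black and white, with the unbounded one white, and switch the signs of the edges in black regions. Now the sign is constant on every good face and on every face of $L$, and it is unchanged on the retained new walks. Direct these faces by their signs.
\end{proof}

\begin{prop}\label{light}
Every center of a tripod in $K$ is the center of a tripod in $K$ with $O(\log m)$ junctions.
\end{prop}

\begin{proof}
Let $y$ be the center. Apply Proposition~\ref{flow} with $w=1$ on junctions and $w=0$ elsewhere. Let $\delta(u)$ be the minimum $(w+z)$-weight of a path from $y$ to $u$, counting $u$ but not $y$. For integers $0\leq r<\delta$, the set $J_r=\{u:\delta(u)\leq r\}$ is connected and has no terminal. Since there is a tripod, $|N(J_r)|\geq3$.

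Say that $u$ \emph{waits} at $r$ if $\delta(u)-w(u)-z(u)\leq r<\delta(u)-w(u)$. This happens for $z(u)$ values of $r$. Call $r<\delta$ \emph{free} if at most two nodes wait at $r$. If $f$ values are free, then $\sum_u z(u)\geq3(\delta-f)$, so some tripod has weight at most $3f$.

A node of $N(J_r)$ that does not wait is a junction and belongs to $J_{r+1}$. Let $s_r$ count the junctions in $J_r$. For free $r$, Lemma~\ref{expansion} applies, and
\[ s_{r+1}-s_r\ \geq\ |N(J_r)|-2\ \geq\ \varepsilon(s_r+1) \]
for an absolute constant $\varepsilon>0$. Since $s_r\leq m$, we get $f=O(\log m)$.
\end{proof}

\subsection{Paths with few junctions}

\begin{prop}\label{straight}
A path of $K$ from $u$ to $v$ with $\rho$ junctions has length $O(d'(u,v)+\rho)$.
\end{prop}

\begin{proof}
We first treat cycles.

\begin{claim}
A cycle $Z$ of $R'$ on which only $t$ faces are not plain has length $O(t+1)$.
\end{claim}

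\begin{claimproof}
Assume $Z$ has at least four faces. Call a face of $Z$ \emph{regular} if it and the two faces next to it on $Z$ are plain. It then meets no other bad face, and in particular contains no attachment. At most $3t$ faces of $Z$ are irregular, and the regular ones form at most $t+1$ runs along $Z$. Let $X$ be the set of vertices of $Z$ on no regular face, so $|X|\leq3t$. Let $b$ be the number of bad faces whose nodes are strictly inside $Z$.

Remove the good faces of $Z$, the new walks that meet a regular face, and the new walks that use an edge inside $Z$. We show that only $b+O(t)$ walks are removed.

A new walk that meets a run must leave its vertex set, by Lemma~\ref{noloop}. It can do so only along an edge of one of the two plain faces next to the run, and there are at most four such edges. This accounts for $O(t+1)$ walks.

Every other removed new walk has a subpath inside $Z$ with both ends in $X$. Let $a$ count the edges of $K$ at $X$ that lie on or inside $Z$. Each of these corners supplies two bad sides of edges at $X$, and each subpath uses two. So there are at most $a$ such walks. The $a$ edges form a planar bipartite graph between $X$ and at most $b+3t$ faces. Two vertices have at most four common neighbors in it. By Euler's formula, the faces of degree at least $2$ have total degree $O(|X|)$. Hence $a\leq b+O(t)$.

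Now add the $b$ bad faces inside $Z$ and some regular faces. If $S$ is nonorientable, add all regular faces. Suppose $S$ is orientable, and let $f$ be regular. The edges of $f$ outside $Z$, except those shared with its two neighboring faces on $Z$, form a path whose interior vertices lie on no other bad face. So the good faces along this path all have the same direction, which we say $f$ \emph{prefers}; if there are none, $f$ prefers both. Choose a direction preferred by at least half of the regular faces. Add those faces, and give that direction to them and to all faces inside $Z$.

Added faces meet retained new walks only in $X$. There both corners on $Z$ are absent, and the edges inside $Z$ carry only plane corners, so the link has no cycle. We have made an exchange. By Lemma~\ref{exchange}, there are $O(t+1)$ regular faces.
\end{claimproof}

Let $P$ be the given path, and cut a shortest path of $R'$ from $u$ to $v$ at its nodes on $P$. For each piece $Q_i$, let $P_i$ be the subpath of $P$ with the same ends, and let $\rho_i$ count its junctions. Either $P_i=Q_i$ or they form a cycle, so $|P_i|=O(|Q_i|+\rho_i)$. The $P_i$ cover $P$, and a minimal subcover uses each edge at most twice. Summing over it proves the proposition.
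\end{proof}

\section{Main proof}

\subsection{The size of a flat subgraph}\label{sec:flat}

We keep $B$ fixed and let the edge and the diagonal vary. Add a node inside every quadrangle of $R$, joined to its four nodes. The resulting graph $\widehat R$ is planar, and its distance extends $d$. A tripod of $\widehat R$ is \emph{wide} if it has at most $3m$ nodes and
\[ i+j\leq\alpha\,(d(u,v)+\log m) \]
whenever $u$ and $v$ lie on different legs at positions $i,j\geq0$. Here $\alpha$ is a large absolute constant. Let $Y$ consist of the terminals and the centers of wide tripods. This set does not depend on $e$.

A tripod of $K$ lifts to $\widehat R$, with $x$ replaced by $x_1$, by $x_2$, or by the path between them through the added node. If its center is $x$, two legs start from the same $x_i$, which becomes the center. Positions increase by at most $2$, and $d\geq d'$. By Lemma~\ref{few} and Propositions~\ref{light} and~\ref{straight},
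\begin{equation}\label{inY}
\text{every center of a tripod in $K$ is the image of a node of $Y$.}
\end{equation}

\begin{lem}\label{centers}
$|Y|\leq m^{O(\log m)}$.
\end{lem}

\begin{proof}
A \emph{state} prescribes, for $i=1,2,3$, a node $z_i$ and its position $\ell_i$ on the $i$th leg. Using the ends of its legs, every wide tripod fits one of at most $(6km)^3$ initial states. A state with some $\ell_i=0$ determines the center.

Consider any other state fitted by a wide tripod. Let $U_i$ be the ball around $z_i$ of radius
\[ r_i=\max\{0,\ (\ell_i/\alpha-\log m)/2\}. \]
By wideness the three balls are disjoint, and in every wide tripod fitting the state, $U_i$ avoids the other two legs. The \emph{core} of such a tripod consists of the parts of its legs before they first enter their balls. It is connected, avoids the balls, and is adjacent to all three.

Three disjoint cores would give a $K_{3,3}$ minor in $\widehat R$. So a maximal family of disjoint cores has at most $6m$ nodes, and these meet every core. Hence each of our tripods fits one of at most $54m^2$ successor states, in which some $z_i$ is replaced by one of these nodes, at a position less than $\ell_i-r_i$.

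Such a step decreases $\ell_i$ by at least $1$. It also multiplies $\ell_i-\alpha\log m$ by at most $1-1/(2\alpha)$ while this quantity is positive. So the center is determined after $O(\log m)$ steps.
\end{proof}

\begin{lem}\label{shortcut}
If a diagonal $\{x_1,x_2\}$ avoids $Y$, then there are $p,q\in Y$ such that $d(p,x_1)+d(x_2,q)$ is less than $d(p,q)$ and at most $2m$.
\end{lem}

\begin{proof}
The diagonal has no terminal, so Section~\ref{sec:tools} applies. We have $x\in K$. Otherwise $x$ is a good face or a vertex surrounded by good faces, and $e$ can be put back. By \eqref{inY} and Menger's theorem, a minimum set $X\not\ni x$ separating $x$ from the terminals in $K$ has at most two nodes. Let $J$ be the component of $x$ in $K-X$.

View the ring of $J$ in the drawing of $B$, where it encloses $e$. Between its nodes, the ring follows edges and turns around vertices only through corners of good faces. So each arc of the ring with no node in its interior can also be drawn in the surface of $\Pi$, with the same crossings and the same half-edges on each side.

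If $|X|\leq1$, this contradicts Lemma~\ref{splice}. The band is the inside of the ring, $\mu$ is a tiny arc of the ring starting at its node if it has one, and $\mathcal P$ is empty.

So $X=\{p,q\}$, and $K$ has a path between two terminals that passes through $p,x,q$ in this order. Choose $X$ with $p$ and $q$ as far apart on this path as possible. We show that $p\in Y$; the case of $q$ is symmetric. If $p\notin Y$, then by \eqref{inY} two nodes $p',q'$ separate $p$ from the terminals. They lie on the path, with $p'$ beyond $p$ and $q'$ on the other side of $p$. If $q'$ is at or beyond $q$, then $\{p',q'\}$ separates $x$ from the terminals. Otherwise $q'\in J$, and $\{p',q\}$ does so. Both contradict the choice of $X$.

The ring consists of two arcs $\lambda_1,\lambda_2$ from $p$ to $q$. Let $M$ be a shortest path of $R$ from $p$ to $q$, in general position with the ring. Modulo $2$, the ring is $(\lambda_1+M)+(\lambda_2+M)$. Each summand is a sum of simple closed curves made of an arc $\lambda$ of $\lambda_i$ and an arc $\mu$ of $M$. One of these curves bounds a digon containing $e$.

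Suppose $d'(p,q)=d(p,q)$. Then $x_1,x_2$ are not both on $\mu$, so the deletion or contraction takes place within the digon. Moreover, no separating curve of the digon meets $B'$ in fewer points than $\mu$ does. Subdivide the edges where $\lambda$ crosses them. By Proposition~\ref{topo}(a), disjoint paths of $B'$ in the digon join all interior vertices of $\mu$ to $\lambda$. These paths, the arc $\lambda$ and the part of $G$ outside the digon are drawn in the surface of $\Pi$. This contradicts Lemma~\ref{splice}.

Hence $d'(p,q)<d(p,q)$, and so $d'(p,q)=d(p,x_1)+d(x_2,q)$ after possibly swapping $p$ and $q$. This is at most $2m$, since $p$ and $q$ are connected in $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
By Lemma~\ref{small}, we may assume $k\geq3$. Say that $p\in Y$ \emph{owns} a node of a quadrangle if this node is strictly closer to $p$ than the other three are, and is within distance $2m$ of $p$. A node of $Y$ owns itself. In Lemma~\ref{shortcut}, $d(p,x_2)\geq d(p,q)-d(x_2,q)>d(p,x_1)$. By parity $d(p,x_2)=d(p,x_1)+2$, so $p$ owns $x_1$. Likewise $q$ owns $x_2$.

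At most $2|Y|^2$ quadrangles have a node of $Y$ on both diagonals. Every other quadrangle has three nodes owned by some $p_1,p_2,p_3\in Y$ at distances $a_1,a_2,a_3\leq2m$. Fix these data, and put
\[ V_i=\{u\in V(R):\ d(p_i,u)-a_i<d(p_j,u)-a_j\ \text{ for all } j\neq i\}. \]
The three sets are disjoint, and each contains the corresponding owned node. Each is connected, because it contains every shortest path from any of its nodes to $p_i$. Three quadrangles with the same data would thus give a $K_{3,3}$ minor in $\widehat R$. Therefore
\[ |E(B)|\leq 2|Y|^2+2|Y|^3(2m+1)^3=m^{O(\log m)},\qquad\text{where } m=k^2(g+2).\qedhere \]
\end{proof}

\subsection{Bound on the length of a tube}\label{sec:tubes}

\begin{defi}[Tube]
A \emph{tube} of length $n$ is a subgraph $H$ of $G$ drawn in a cylinder with sides $C_1$ and $\mu$ such that:
\begin{itemize}
\item $C_1,\dots,C_n$ are separating cycles of $H$, and $C_1,\dots,C_n,\mu$ are disjoint and occur in this order;
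\item $\mu$ meets $H$ only in vertices, and all attachments lie on $C_1\cup\mu$;
\item a set $\mathcal P$ of disjoint paths of $H$ joins all vertices on $\mu$ to $C_1$.
\end{itemize}
The cylinder may be \emph{pinched} at a vertex $p$. In that case the $n+1$ curves pairwise meet exactly in $p$, and $p$ is one of the paths. A vertex of $G$ may occur several times on $\mu$, and its occurrences then count as distinct in $H$.
\end{defi}

\begin{prop}\label{tube}
Every tube has length at most $n_1=\exp(O(\log^2 g))$.
\end{prop}

\begin{proof}
Ignore $p$ below if the tube is not pinched. Divide $C_1,\dots,C_{n-1}$ into groups of $F(4)+9$ consecutive cycles. A \emph{block} is a group together with everything between its first and last cycles. We show that there are $O(g)$ blocks.

All blocks but at most one are connected after deleting $p$. Indeed, two gaps would cut off a planar subgraph attached at most at $p$, contrary to Lemma~\ref{small}. Discard the exception. For any other block, let $T$ be obtained by contracting its first and last cycles, minus $p$, to vertices $s$ and $t$.

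\begin{claim}
$T+st$ is not planar.
\end{claim}

\begin{claimproof}
Suppose it is. Then no three disjoint paths join the second and fourth cycles of the block. Otherwise we may take $p$ as one of them, and the third cycle joins each two of them. They are also joined to both ends of the block, so with $st$ we get a $K_5$ minor.

Hence at most two vertices separate $s$ from the fifth cycle, and similarly at the other end. Delete the two parts that these separators cut off. Their union is connected in the planar graph $T+st$. So what remains is a flat subgraph of $G$ with at most four attachments. It has more than $F(4)$ edges, a contradiction.
\end{claimproof}

Choose an edge $e$ of $C_n$ outside $\mathcal P$, and draw $G-e$ in $S$. If more than $2c(g+1)$ blocks remain, then one lies in a disk or in a band. To see this, we may assume by Proposition~\ref{topo}(b) that each has a noncontractible cycle. Half of these cycles contain $p$, or half avoid it. By Proposition~\ref{topo}(c), two of them bound a band containing a third. The block of the third lies in this band, since it is connected without $p$.

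For this block we get a plane drawing of $T$ that agrees with the drawing in $S$ away from $s$, $t$ and $p$. By the claim, $s$ and $t$ share no face, so some cycle $C$ of $T-\{s,t\}$ separates them. It contains $p$, which is adjacent to both. Choose $C$ so that the side containing $t$ is minimal. This side contains only the bridge of $t$. Another bridge would give a smaller cycle if it had two attachments, and would contradict Lemma~\ref{small} otherwise.

Let $H_0$ be the bridge of $C$ in $H$ that contains $C_n$. In $S$, away from $p$, the edges on one side of $C$ are exactly those of $H_0$. In the tube, with a disk glued to $C_1$, the graph $H_0$ lies in the band between $C$ and $\mu$. Follow the paths of $\mathcal P$ from $\mu$ until they first meet $C$. They avoid $e$, and $e\in H_0$. This contradicts Lemma~\ref{splice}, applied to $H_0$ with $\lambda=C$.
\end{proof}

\subsection{The order of \texorpdfstring{$G$}{G}}\label{sec:end}

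\begin{proof}[Proof of Theorem~\ref{main}]
The components of $G$ are nonplanar, and all but any one of them can be drawn together in $S$. So there are at most $g+1$. Let $G_0$ be one of them. Adding an edge costs at most one handle, so $G_0$ has a cellular embedding of Euler genus between $1$ and $g+2$. Let $R_0$ be its radial graph, and put $h=2n_1+10$. A curve between nodes at distance at least $h$ has more than $n_1$ interior points on $G_0$.

\emph{The diameter of $R_0$ is $O(gh)$.} The ball of radius $h+2$ around any face contains a noncontractible cycle. Otherwise it lies in a disk, in which more than $n_1$ disjoint cycles of $G_0$ surround the face, by Proposition~\ref{topo}(a,b). With a small circle in the face as $\mu$, they form a tube that is too long. Using a breadth-first tree, we may take the noncontractible cycle to have length at most $2h+5$.

Suppose $c(g+3)$ faces are pairwise at distance more than $10h$. By Proposition~\ref{topo}(c), two of their cycles bound a cylinder. Let $\mu$ be a shortest separating cycle of $R_0$ in it. It has length at most $2h+5$, so it is at distance more than $h$ from one side. By Proposition~\ref{topo}(a), its vertices are joined to that side by disjoint paths, and more than $n_1$ disjoint cycles lie in between. This is again a tube that is too long. The bound on the diameter follows.

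\emph{Cutting into flat subgraphs.} By Proposition~\ref{topo}(d), cutting along part of $R_0$ turns $G_0$ into a graph $\widetilde G$ in a disk, with $k_0=O(g^2h)$ vertices on the boundary. Let $p_1,p_2$ be two boundary copies of one vertex $p$. Let $\mu$ be an arc of the disk between them that meets $\widetilde G$ only in vertices, and in as few as possible, hence in at most $k_0$.

Suppose $\widetilde G$ has more than $2n_1+2k_0$ internally disjoint paths from $p_1$ to $p_2$. At most $2k_0$ of them meet $\mu$ or the boundary internally. So more than $n_1$ of the others lie on one side of $\mu$. By Proposition~\ref{topo}(a) and the choice of $\mu$, they form with $\mu$ a tube pinched at $p$, which is too long. Hence, by Menger's theorem, $p_1$ and $p_2$ are separated in the plane by a simple closed curve that passes through the outer face and meets $\widetilde G$ only in at most $2n_1+2k_0$ vertices.

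Choose such a curve for every pair of copies. Let $X$ consist of the vertices on these curves and on the boundary, so $|X|=\exp(O(\log^2g))$. Consider a component of $\widetilde G-X$ together with its edges to $X$. It lies on one side of each curve. So it contains at most one copy of each vertex, and its vertices in $X$ lie on its outer face. It is therefore a flat subgraph of $G$.

Each of these subgraphs has at least three attachments by Lemma~\ref{small}, so by planarity there are at most $2|X|$ of them. Theorem~\ref{flat} gives
\[ |V(G_0)|\leq|X|+2|X|\,F(|X|)=\exp(O(\log^4g))=g^{O(\log^3g)}.\qedhere \]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The only superpolynomial loss occurs in Lemma~\ref{centers}. It is incurred twice, because Theorem~\ref{flat} is applied first to tubes and then to the final subgraphs. A polynomial bound in Theorem~\ref{flat} would therefore give a polynomial bound for every surface by the same proof. The projective grids show that a flat subgraph with $k$ attachments can have $\Omega(k^2)$ edges when the surface is orientable.

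\begin{prob}
Does every flat subgraph of an excluded minor have $O(k^2)$ edges, where $k$ is its number of attachments and the constant is independent of the surface?
\end{prob}

\end{document}
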